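\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\PT}{\mathrm{PT\text{-}rank}}
\newcommand{\SOS}{\mathrm{SoS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{A Pythagorean Theorem for Partial Transpose Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every partial transpose of the $n^d\times n^d$ identity matrix has full rank. Rossman and Zhu left open whether its \emph{partial transpose rank} over $\mathrm{GF}(2)$ is also nearly full. We show that it is at most $n^{O(\sqrt d)}$ for all $n$ and $d$, and that $O(d)$ of the $2^d$ partial transposes suffice. When $d$ is a power of two, we use the $d$ transposes given by the rows of the Walsh--Hadamard matrix. As $n\to\infty$, the identity is a sum of $d$ matrices having ranks $n^{\sigma_1+o(1)},\dots,n^{\sigma_d+o(1)}$ or less under these transposes exactly when $\sigma_1^2+\dots+\sigma_d^2\ge d^2$. Over every field, and for $d=O(\log n/\log\log n)$, the partial transpose rank of the identity is $n^{(1+o(1))\sqrt d}$. The upper bounds are self-contained, while the matching lower bounds use the recent Euclidean pricing theorem.
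\end{abstract}

\tableofcontents

\section{Introduction}

Lower bounds in algebraic complexity often start by splitting the variables of a polynomial into two sets and computing the rank of the coefficient matrix. A circuit, however, may add terms that have low rank under different splittings. This raises a basic question: how much can such a sum save, when the total has full rank under every splitting used? The sum-of-squares problem of Hurwitz is the case of two splittings. In this paper we answer the question for the identity matrix and many splittings.

\subsection{Sums of squares and partial transpose rank}

Let $M$ be a matrix with rows indexed by $(i_1,\dots,i_d)\in[n]^d$ and columns by $(j_1,\dots,j_d)\in[n]^d$. For $\kappa\subseteq[d]$, the \emph{partial transpose} $M^{\top_\kappa}$ exchanges $i_a$ with $j_a$ for each $a\in\kappa$. Write $\rank_\kappa(M)=\rank(M^{\top_\kappa})$. For a family $\cK$ of subsets of $[d]$, let
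\[
\PT_\cK(M)=\min\Big\{\sum_{\kappa\in\cK}\rank_\kappa(N_\kappa)\ :\ M=\sum_{\kappa\in\cK}N_\kappa\Big\}.
\]
When $\cK$ contains all subsets, this is the \emph{partial transpose rank} $\PT(M)$ of Rossman and Zhu~\cite{RZ}. They extended the sum-of-squares approach of Hrube\v{s}, Wigderson and Yehudayoff~\cite{HWY} to commutative formulas, by way of the polynomial
\[
\widetilde Q_M=\sum_{i,j}M_{i,j}\,X^{(0)}_{i_1}X^{(1)}_{j_1,i_2}\cdots X^{(d-1)}_{j_{d-1},i_d}X^{(d)}_{j_d}.
\]
Their criterion is that an explicit $M$ with $\PT(M)=n^{d-o(\log d)}$, for some $\omega(1)\le d\le O(\log n/\log\log n)$, gives a superpolynomial formula lower bound for $\widetilde Q_M$.

The identity matrix $I_{n^d}$ is the central example, since it corresponds to iterated matrix multiplication. Hrube\v{s}~\cite{Hru} showed that a product of two sums of $n$ squares is a sum of $O(n^{1.62})$ squares over $\C$. Rossman and Zhu iterated this identity to obtain the exponent $O(d^{0.7})$ for $I_{n^d}$ outside characteristic $2$. They left open whether $\PT(I_{n^d})$ might be as large as $n^d$ over $\mathrm{GF}(2)$.

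Our first result settles this question and determines the exponent.

\begin{thm}\label{thm:exp}
Over every field, $\PT(I_{n^d})=n^{(1+o(1))\sqrt d}$ as $n\to\infty$ with $d=O(\log n/\log\log n)$. In characteristic $2$, moreover, $\PT(I_{n^d})\le n^{O(\sqrt d)}$ for all $n$ and $d$.
\end{thm}

Let $\SOS$ be the least number of multilinear forms over $\C$ whose squares add up to a product of $d$ sums of $n$ squares. By~\cite[\S3.2]{RZ}, $\SOS\le\PT(I_{n^d})\le2^{d-1}\SOS$. Hence $\SOS=n^{(1+o(1))\sqrt d}$ in the same range of $d$.

\subsection{Few partial transposes suffice}

Iterating a two-block identity uses exponentially many partial transposes. Our main theorem replaces the iteration by a single identity with $d$ terms, and describes which ranks those terms can have.

Let $d=2^\ell$ and identify $[d]$ with $\F_2^\ell$. For $\chi\in\F_2^\ell$, define the \emph{Walsh set}
\[
\kappa_\chi=\{a:\langle\chi,a\rangle=1\}.
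\]

\begin{thm}[Main theorem]\label{thm:main}
Let $d=2^\ell\ge2$ and $n\ge2$. There is a function $\mu(n)=\log n+O(\log\log4n)$ for which the following hold.
\begin{enumerate}
\item[(a)] In characteristic $2$, let $\sigma_\chi\ge0$ satisfy $\sum_\chi\sigma_\chi^2\ge d^2$. Then $I_{n^d}=\sum_{\chi:\,\sigma_\chi>0}N_\chi$, where
\[
\log\rank_{\kappa_\chi}(N_\chi)\le\sigma_\chi\,\mu(n)+O\big(\log d\cdot\log(d\log2n)\big).
\]
\item[(b)] Over any field, let $\cK$ be any family of $r\le d$ sets. If $I_{n^d}=\sum_{\kappa\in\cK}N_\kappa$ with $\rank_\kappa(N_\kappa)\le n^{\sigma_\kappa}$ and $\sigma_\kappa\ge0$, then
\[
\Big(\sum_\kappa\sigma_\kappa^2\Big)^{1/2}\ge d-O\Big(\sqrt{rd\,(\log d)^{3/2}/\log n}\Big).
\]
\end{enumerate}
\end{thm}

For fixed $d$, it follows that \emph{any} $r$ Walsh sets achieve the exponent $d/\sqrt r$, and that no $r$ sets do better. The same trade-off holds when $n$ is a constant.

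\begin{cor}\label{cor:trade}
In characteristic $2$, let $2\le r\le d$ be powers of two and let $n\ge2$. If the ratio $d\log n/(r(\log d)^{3/2})$ tends to infinity, then
\[
\min_{|\cK|=r}\PT_\cK(I_{n^d})=n^{(1+o(1))\,d/\sqrt r}.
\]
\end{cor}

The case $n=2$ can be read as a statement in communication complexity. Consider the function $[x=y]$ on $x,y\in\{0,1\}^d$, and allow rectangles under any partition of the bits that separates each $x_a$ from $y_a$. A cover of the ones by such rectangles needs $2^d$ of them. A sum modulo $2$ needs only $2^{O(\sqrt d)}$.

\subsection{Related work}

Superpolynomial lower bounds for general arithmetic circuits were obtained by Anthropic and OpenAI in November 2026; see the account in~\cite{Raz}. These imply the separation that Rossman and Zhu sought. OpenAI's Euclidean pricing theorem~\cite{OAI} also gives lower bounds for the sum-of-squares problem, due to Liu and to Sra as reported in~\cite{Raz}. Our lower bounds apply that theorem together with the two-hub construction of~\cite[\S5.3]{Raz}, which Raz credits to OpenAI. We only choose the positions of the indices.

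The contribution here is the upper bound of Theorem~\ref{thm:main}(a) for many transposes. We claim no priority for the case $d=2$. The ingredients of the proof are classical. The tensors in \S\ref{sec:corr} are correlation functions of vertex operators for a free boson (see~\cite{Kac}). Their ranks are controlled by the Cauchy identities~\cite{Mac}. Their entries, in characteristic $2$, lie in the ring of reciprocals of linear forms studied by Pink and Schieder~\cite{PS}. The decomposition comes from the multiplicity Schwartz--Zippel lemma of Dvir, Kopparty, Saraf and Sudan~\cite{DKSS}.

We do not construct an explicit matrix of PT-rank $n^{d-o(\log d)}$, and we obtain no new circuit lower bound. We do show in \S\ref{sec:cand} that the Cauchy candidates proposed in~\cite{RZ} are not such matrices.

\subsection{Outline of the paper}

\S\ref{sec:prelim} fixes notation and states the results we cite. \S\ref{sec:corr} introduces the correlation tensors and reduces decompositions of the identity to a bound on orders of vanishing. \S\ref{sec:warm} is a warm-up that uses all $2^d$ transposes, in characteristic $\ne2$. \S\ref{sec:main} proves the main theorem. \S\ref{sec:cand} treats ordered branching programs and the Cauchy candidates.

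\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and all implied constants are absolute. We assume $n,d\ge2$, as the other cases are trivial.

\subsection{Matrices as tensors}

We view an $n^d\times n^d$ matrix as a tensor with the set of modes $V=[d]\times\{0,1\}$. Mode $(a,0)$ carries $i_a$ and mode $(a,1)$ carries $j_a$; we call these two modes a \emph{pair}. Let $\kappa_a\in\{0,1\}$ indicate whether $a\in\kappa$. We say that mode $(a,b)$ lies on \emph{side} $b+\kappa_a\bmod2$ of $\kappa$. Then $\rank_\kappa$ is the rank of the flattening between the two sides. This definition applies to tensors of any format with modes $V$, and $\rank_\kappa$ does not increase when a linear map is applied to one mode.

\subsection{Partitions}

Let $p(k)$ be the number of partitions of $k$, and put $c=\pi\sqrt{2/3}\,\log e$. We use the classical estimates $p(k)\le2^{c\sqrt k}$ and $\log p(k)\ge c\sqrt k-O(\log(k+2))$~\cite{HR}. Throughout the paper,
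\[
k=\min\{k':p(k')\ge n(k'+1)^2\},\qquad\mu(n)=c\sqrt k.
\]
Thus $\log n\le\mu(n)\le\log n+O(\log\log4n)$, and $k=O(\log^2n)$.

\subsection{Orders of vanishing}

For a nonzero rational function $g$ in $s$ variables and a point $\xi$, let $\ord_\xi\,g$ be the order at $t=0$ of $g(\xi+t\psi)$, where $\psi$ is a vector of indeterminates. It is additive on products. For a polynomial it is the usual multiplicity.

The multiplicity Schwartz--Zippel lemma~\cite{DKSS} states that a nonzero polynomial $P$ and a finite subset $\Omega$ of the field satisfy
\[
\sum_{\xi\in\Omega^s}\ord_\xi\,P\le|\Omega|^{s-1}\deg P.
\]

\begin{la}\label{la:sz}
Let $|\Omega|=2$ and $g=P/Q\ne0$. Suppose $Q$ is a product of linear forms, each of which vanishes on exactly half of $\Omega^s$. Then
\[
\sum_{\xi\in\Omega^s}\ord_\xi\,g\le2^{s-1}(\deg P-\deg Q).
\]
\end{la}

\begin{proof}
Subtract the equality $\sum_\xi\ord_\xi\,Q=2^{s-1}\deg Q$ from the bound for $P$.
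\end{proof}

\subsection{Euclidean prices}

A \emph{placement} of a tensor assigns to each mode a point of a Euclidean space, called its \emph{site}. Several modes may share a site. A \emph{wire} of dimension $q$ is the $q\times q$ identity matrix. We use the next theorem only for lower bounds.

\begin{thm}[OpenAI~\cite{OAI}, as stated in {\cite[\S4.3]{Raz}}]\label{thm:price}
For every field and every Euclidean space there is a function $H$ on placed tensors, finite except for $H(0)=-\infty$, with the following properties.
\begin{enumerate}
\item $H(T\otimes U)=H(T)+H(U)$.
\item A linear map applied to the modes at one site does not increase $H$. Modes of dimension one may be deleted.
\item A wire of dimension $q$ between sites $y$ and $y'$ has price $\|y-y'\|\log q$.
\item If $T_1,\dots,T_r$ have the same format and placement, with set of sites $S$, then
\[
H\Big(\sum_iT_i\Big)\le\max_iH(T_i)+\delta(S)\log r.
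\]
Here $\delta(S)=\sqrt{2\pi}\;\mathbb E\max_{y\in S}\langle g,y\rangle$ for a standard Gaussian vector $g$.
\end{enumerate}
\end{thm}

If $S$ consists of at most $2d$ unit vectors, the usual bound on a maximum of Gaussians gives $\delta(S)\le\delta_d:=2\sqrt{\pi\ln2d}$.

\section{Correlation tensors}\label{sec:corr}

It suffices to construct our decompositions over the prime field, which we call $\F$. We define a tensor $G(z)$ that depends on one parameter $z_v$ for each mode $v$. Two kinds of limit matter. When the two parameters of each pair collide, $G$ yields the identity matrix. When the parameters gather into two clusters, the first terms in the expansion of $G$ have low rank between the clusters.

\subsection{Definition}

Let $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$. Let $B_{k_0,k_1}$ be the coefficient matrix of the part of bidegree $(k_0,k_1)$ in the power series $\prod_{i,j\le k}(1+x_i-y_j)^{-1}$. We will twice use the identity
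\begin{equation}\label{eq:factor}
1+X-Y=(1+X)(1-Y)(1+X'Y'),\qquad X'=\frac X{1+X},\quad Y'=\frac Y{1-Y}.
\end{equation}

\begin{la}\label{la:pair}
There are $k_0,k_1\le k$ with $\rank(B_{k_0,k_1})\ge n$.
\end{la}

\begin{proof}
By \eqref{eq:factor} and the Cauchy identity for the Schur polynomials $s_\lambda$,
\[
\prod_{i,j}(1+x_i-y_j)^{-1}=U(x)\,W(y)\sum_\lambda(-1)^{|\lambda|}s_\lambda(x')\,s_\lambda(y'),
\]
where $U$ and $W$ have constant term $1$. The lowest homogeneous part of $U(x)s_\lambda(x')$ is $s_\lambda(x)$, and likewise for $y$. Truncate to degree at most $k$ in each of $x$ and $y$. The terms with $|\lambda|>k$ disappear. The remaining factors are linearly independent, because the Schur polynomials with $|\lambda|\le k$ in $k$ variables are independent over every field. So the truncated matrix has rank at least $p(k)\ge n(k+1)^2$. It consists of $(k+1)^2$ blocks $B_{k_0,k_1}$, and one of them has rank at least $n$.
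\end{proof}

Fix such $k_0,k_1$, and write
\[
B=B_{k_0,k_1},\qquad K=d(k_0+k_1)\le2dk.
\]
Let $B^{\otimes d}$ be the tensor with one copy of $B$ on each pair. Linear maps on the individual modes take $B^{\otimes d}$ to $I_{n^d}$. It is therefore enough to decompose $B^{\otimes d}$.

\begin{df}
Give each mode $v=(a,b)$ the sign $\epsilon_v=(-1)^b$ and its own variables $x_v=(x_{v,1},\dots,x_{v,k})$. Define the power series
\[
\Phi(z;x)=\prod_{\{v,w\}}\ \prod_{i,j\le k}\Big(1+\frac{x_{v,i}-x_{w,j}}{z_v-z_w}\Big)^{\epsilon_v\epsilon_w},
\]
where the outer product is over all two-element subsets of $V$. The \emph{correlation tensor} $G(z)$ is the coefficient tensor of the part of $\Phi$ that has degree $k_b$ in $x_{(a,b)}$ for every mode $(a,b)$. Each mode is indexed by the monomials of that degree in its variables.
\end{df}

Every unit of degree in $x$ comes with one reciprocal difference. Hence:
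\begin{equation}\label{eq:form}
\text{each entry of $G(z)$ is a $\Z$-combination of products of exactly $K$ factors }\frac1{z_v-z_w}.
\end{equation}

\subsection{Two limits}

\begin{la}[A pair collides]\label{la:collide}
Let $v=(a,0)$ and $w=(a,1)$. Then $(z_v-z_w)^{k_0+k_1}G(z)$ has no pole along $z_v=z_w$. Its value there is $B\otimes G'(z)$, where $G'$ is the correlation tensor of the other pairs.
\end{la}

\begin{proof}
Only the factor of $\Phi$ indexed by $\{v,w\}$ has a pole along $z_v=z_w$. Its part of degree $e$ in $(x_v,x_w)$ is a multiple of $(z_v-z_w)^{-e}$. So the pole has order at most $k_0+k_1$. This order is reached only when that factor supplies all of the degree in $x_v$ and $x_w$, in which case it contributes $B$.

In all other factors we then set $x_v=x_w=0$ and $z_v=z_w$. For each third mode $u$, the factors indexed by $\{v,u\}$ and $\{w,u\}$ cancel, since $\epsilon_v=-\epsilon_w$. The factors that remain define $G'$.
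\end{proof}

\begin{la}[Two clusters]\label{la:cluster}
Let $\kappa\subseteq[d]$ and let $E$ be an extension field of $\F$. Put $z_v=\zeta_b+t\alpha_v$ for each mode $v$ on side $b$ of $\kappa$. Assume that $\zeta_0\ne\zeta_1$ in $E$, and that the $\alpha_v\in E$ are distinct. Then $t^KG(z)$ is a power series in $t$, and its coefficient of $t^j$ has
\[
\rank_\kappa\le(j+1)^2\,2^{c\sqrt{j/2}}.
\]
\end{la}

\begin{proof}
The tensor $t^KG(z)$ is the relevant part of $\Phi(z;tx)$. A factor of $\Phi(z;tx)$ with $v,w$ on the same side is independent of $t$ and involves only the variables of that side.

Now let $v$ lie on side $0$ and $w$ on side $1$, and put
\[
X_{v,i}=\frac{t(\alpha_v+x_{v,i})}{\zeta_0-\zeta_1},\qquad Y_{w,j}=\frac{t(\alpha_w+x_{w,j})}{\zeta_0-\zeta_1}.
\]
The corresponding factor is $(1+X_{v,i}-Y_{w,j})^{\epsilon_v\epsilon_w}$ times a unit of $E[[t]]$. By \eqref{eq:factor}, the series $\Phi(z;tx)$ is therefore a product of one series in the variables of each side and
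\begin{equation}\label{eq:cauchy}
\prod_{v,i}\ \prod_{w,j}\big(1+X'_{v,i}Y'_{w,j}\big)^{\epsilon_v\epsilon_w}=\sum_\lambda A_\lambda(X')\,C_\lambda(Y').
\end{equation}
Here $\lambda$ ranges over partitions, and $A_\lambda,C_\lambda$ are integer polynomials, homogeneous of degree $|\lambda|$.

To justify \eqref{eq:cauchy}, write the dual Cauchy identity in terms of the power sums $p_r$ as
\[
\exp\Big(\sum_{r\ge1}\frac{(-1)^{r-1}}r\,p_r\otimes p_r\Big)=\sum_\lambda s_\lambda\otimes s_{\lambda'}.
\]
Substitute $p_r\mapsto\sum_{v,i}\epsilon_v(X'_{v,i})^r$ in the first tensor factor, and similarly in the second. This sends the generating function of the elementary symmetric functions to $\prod_{v,i}(1+uX'_{v,i})^{\epsilon_v}$. So the Schur functions are sent to integer polynomials. Thus \eqref{eq:cauchy} holds over $\Z$, and hence over $E$.

All $X'$ and $Y'$ are divisible by $t$, so the term indexed by $\lambda$ is divisible by $t^{2|\lambda|}$. Only partitions with $|\lambda|\le j/2$ contribute to the coefficient of $t^j$, and there are at most $(j+1)2^{c\sqrt{j/2}}$ of them. Each contributes rank at most $j+1$, one for each way of dividing the power of $t$ between the two sides.
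\end{proof}

\subsection{From orders of vanishing to decompositions}

Now substitute for the $z_v$ pairwise distinct linear forms over $\F$ in variables $y=(y_1,\dots,y_s)$. Let $\cR$ be the span of the entries of $G(z(y))$ over the algebraic closure of $\F$. A linear functional on $\cR$, applied to every entry of $G$, produces a tensor. By \eqref{eq:form}, every nonzero $g\in\cR$ is homogeneous of degree $-K$ and satisfies $K+\ord_\xi\,g\ge0$ at every point $\xi$.

Say that a point $\xi\in\F^s$ \emph{realizes} $\kappa$ if $z_v(\xi)$ takes one value on side $0$ of $\kappa$ and a different value on side $1$.

\begin{la}\label{la:interp}
Let $\cK$ be an indexed family of subsets of $[d]$, with each $\kappa\in\cK$ realized by a point $\xi_\kappa$. Suppose that
\begin{enumerate}
\item[(i)] some linear functional on $\cR$, defined over $\F$, takes $G$ to $B^{\otimes d}$;
\item[(ii)] every nonzero $g\in\cR$ satisfies $\sum_{\kappa\in\cK}(K+\ord_{\xi_\kappa}g)\le|\cK|\,K$.
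\end{enumerate}
Let $\sigma_\kappa\ge0$ satisfy $\sum_\kappa\sigma_\kappa^2\ge|\cK|\,d$. Then $I_{n^d}=\sum_{\kappa:\,\sigma_\kappa>0}N_\kappa$ over $\F$, where
\[
\log\rank_\kappa(N_\kappa)\le\sigma_\kappa\,\mu(n)+O\big(s\log(d\log2n)\big).
\]
\end{la}

\begin{proof}
If some $\sigma_\kappa\ge d$, take $N_\kappa=I_{n^d}$ and all other terms zero. So assume that every $\sigma_\kappa<d$.

Let $\Pi=\prod_{\{v,w\}}(z_v-z_w)$, a nonzero polynomial in $y$ of degree less than $2d^2$. By \eqref{eq:form}, $\Pi^K$ is a common denominator for $\cR$. Therefore $\dim\cR\le(2d^2K)^s$.

For $\sigma_\kappa>0$ and integers $0\le j\le2k\sigma_\kappa^2$, define
\[
\lambda_{\kappa,j,\psi}(g)=\text{the coefficient of $t^j$ in }t^Kg(\xi_\kappa+t\psi).
\]
For a linear form $L$, the series $t/L(\xi_\kappa+t\psi)$ either equals $1/L(\psi)$ or has as its coefficient of $t^i$ a polynomial in $\psi$ of degree less than $i$. So, by \eqref{eq:form}, $\Pi(\psi)^{K+1}\lambda_{\kappa,j,\psi}(g)$ is a polynomial in $\psi$. It is divisible by $\Pi$ and has degree at most $D:=2d^2(K+1+k)$.

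Choose an extension $E$ of $\F$ with more than $D$ elements and with $[E:\F]=O(\log D)$. Consider the functionals $\lambda_{\kappa,j,\psi}$ with $\psi\in E^s$ and $\Pi(\psi)\ne0$. We claim that they span the dual of $\cR$.

Suppose instead that they all vanish on some $g\ne0$. Since $|E|>D$, each $\lambda_{\kappa,j,\psi}(g)$ then vanishes identically in $\psi$. Hence $K+\ord_{\xi_\kappa}g>2k\sigma_\kappa^2$ whenever $\sigma_\kappa>0$. The other terms in (ii) are nonnegative, so
\[
\sum_\kappa(K+\ord_{\xi_\kappa}g)>2k\sum_\kappa\sigma_\kappa^2\ge2kd\,|\cK|\ge|\cK|\,K.
\]
This contradicts (ii) and proves the claim.

The functional in (i) is thus an $E$-linear combination of at most $\dim\cR$ of the $\lambda_{\kappa,j,\psi}$. Apply this relation to $G$ and group the terms by $\kappa$. Lemma~\ref{la:cluster} applies with $\alpha_v=z_v(\psi)$, and $c\sqrt{j/2}\le\sigma_\kappa\mu(n)$. We obtain a decomposition of $B^{\otimes d}$ over $E$ in which the term indexed by $\kappa$ has
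\[
\rank_\kappa\le(2d^2K)^s\,(2kd^2+1)^2\,2^{\sigma_\kappa\mu(n)}.
\]
Finally, apply to every entry an $\F$-linear map $E\to\F$ that fixes $1$. This fixes $B^{\otimes d}$ and multiplies each rank by at most $[E:\F]$. Since $K\le2dk$ and $k=O(\log^2n)$, the stated bound follows.
\end{proof}

\section{Decompositions using all partial transposes}\label{sec:warm}

We first prove a weaker form of the upper bound, in which the condition on the exponents is an average over all $2^d$ sets. It supplies the case of characteristic $\ne2$ in Theorem~\ref{thm:exp}.

\begin{thm}\label{thm:dense}
In characteristic $\ne2$, let $\sigma_\kappa\ge0$, for $\kappa\subseteq[d]$, satisfy $2^{-d}\sum_\kappa\sigma_\kappa^2\ge d$. Then $I_{n^d}=\sum_{\kappa:\,\sigma_\kappa>0}N_\kappa$, where
\[
\log\rank_\kappa(N_\kappa)\le\sigma_\kappa\,\mu(n)+O\big(d\log(d\log2n)\big).
\]
\end{thm}

\begin{proof}
Take $s=d$ and $z_{(a,b)}=(-1)^by_a$. The point with coordinates $(-1)^{\kappa_a}$ realizes $\kappa$. We check the hypotheses of Lemma~\ref{la:interp}.

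For (i), multiply by $(2y_1)^{k_0+k_1}$ and set $y_1=0$. Then do the same for $y_2,\dots,y_d$ in turn. At each step exactly one of the remaining differences vanishes, so Lemma~\ref{la:collide} applies. The result is $B^{\otimes d}$.

For (ii), let $g\in\cR$ be nonzero and put $h=g\prod_ay_a^{k_0+k_1}$. Then $h$ is homogeneous of degree $0$. By \eqref{eq:form} and Lemma~\ref{la:collide}, its denominator is a product of forms $y_a\pm y_{a'}$ with $a\ne a'$. Each of these vanishes on exactly half of $\{\pm1\}^d$. On this grid $g$ and $h$ have the same orders. Lemma~\ref{la:sz} gives $\sum_\xi\ord_\xi\,g\le0$, which is (ii).
\end{proof}

\section{Decompositions using Walsh sets}\label{sec:main}

\subsection{The upper bound}

In characteristic $2$, every nonzero linear form over the prime field vanishes on exactly half of the Boolean cube. This allows us to use about $\log d$ parameters in place of $d$.

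\begin{thm}\label{thm:walsh}
In characteristic $2$, identify $[d]$ with any $d$ distinct vectors in $\F_2^\ell$, and put $\kappa_\chi=\{a\in[d]:\langle\chi,a\rangle=1\}$. Let $\sigma_\chi\ge0$, for $\chi\in\F_2^\ell$, satisfy $2^{-\ell}\sum_\chi\sigma_\chi^2\ge d$. Then $I_{n^d}=\sum_{\chi:\,\sigma_\chi>0}N_\chi$, where
\[
\log\rank_{\kappa_\chi}(N_\chi)\le\sigma_\chi\,\mu(n)+O\big(\ell\log(d\log2n)\big).
\]
\end{thm}

\begin{proof}
Take $s=\ell+1$, with variables $y_0,y_1,\dots,y_\ell$, and set
\[
z_{(a,b)}=by_0+a_1y_1+\dots+a_\ell y_\ell.
\]
These forms are distinct. At the point $(1,\chi)$ we have $z_{(a,b)}=b+\langle\chi,a\rangle$, so this point realizes $\kappa_\chi$. We again check the hypotheses of Lemma~\ref{la:interp}.

For (i), multiply by $y_0^K$ and set $y_0=0$. A product in \eqref{eq:form} survives only if all $K$ of its factors are $1/y_0$. We have $z_v-z_w=y_0$ exactly when $\{v,w\}$ is a pair. So the surviving terms take all their degree from the factors of $\Phi$ indexed by pairs, and their sum is $B^{\otimes d}$.

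For (ii), let $g\in\cR$ be nonzero. It is homogeneous of degree $-K$, and its denominator is a product of nonzero linear forms over $\F_2$. Lemma~\ref{la:sz} with $\Omega=\F_2$ gives
\[
\sum_{\xi\in\F_2^{\ell+1}}(K+\ord_\xi\,g)\le2^{\ell+1}K-2^\ell K=2^\ell K.
\]
Every term on the left is nonnegative. Keeping only the points $(1,\chi)$ gives (ii).
\end{proof}

Taking $d=2^\ell$ proves Theorem~\ref{thm:main}(a).

\subsection{The lower bound}

Write $m=\log n$.

\begin{la}\label{la:lower}
Over any field, suppose that $I_{n^d}=\sum_{\kappa\in\cK}N_\kappa$ with $|\cK|=r$. Let $u_1,\dots,u_d$ be unit vectors in a Euclidean space, and put $U_\kappa=\sum_a(-1)^{\kappa_a}u_a$. Then some nonzero $N_\kappa$ satisfies
\[
\log\rank_\kappa(N_\kappa)\ge m\|U_\kappa\|-\sqrt{md\,\delta_d\log r}.
\]
\end{la}

\begin{proof}
Place mode $(a,b)$ at $(-1)^bu_a$. The identity then consists of $d$ wires of length $2$, so its price is $2md$. By part 4 of Theorem~\ref{thm:price}, some nonzero $N_\kappa$ has
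\[
H(N_\kappa)\ge2md-\delta_d\log r.
\]
Let $R=\rank_\kappa(N_\kappa)$ and $\Delta=m\|U_\kappa\|-\log R$. We may assume $\Delta>0$.

The modes on side $0$ lie at the points $(-1)^{\kappa_a}u_a$, and those on side $1$ lie at their negatives. Choose two hubs $h$ and $-h$, joined by a wire of dimension $R$. Join $h$ to the site of each mode on side $0$ by a wire of dimension $n$, and likewise join $-h$ to side $1$. Apply the two factors of a rank factorization of $N_\kappa^{\top_\kappa}$ as linear functionals at the two hubs. This produces $N_\kappa$. Using $\sqrt{1+x}\le1+x/2$, we get
\begin{align*}
H(N_\kappa)&\le2m\sum_a\|(-1)^{\kappa_a}u_a-h\|+2\|h\|\log R\\
&\le2md-2m\langle U_\kappa,h\rangle+md\|h\|^2+2\|h\|\log R.
\end{align*}
Take $h$ in the direction of $U_\kappa$, with length $\Delta/(md)$. The last expression becomes $2md-\Delta^2/(md)$. Hence $\Delta^2\le md\,\delta_d\log r$.
\end{proof}

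\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\eta=\sqrt{d\,\delta_d\log r/m}$, and suppose that $\sum_\kappa(\sigma_\kappa+\eta)^2<d^2$. Then there is a unit vector $\gamma\in\mathbb R^\cK$ with $d\gamma_\kappa>\sigma_\kappa+\eta$ for all $\kappa$. Let $u_a$ be the unit vector whose $\kappa$-th coordinate is $(-1)^{\kappa_a}\gamma_\kappa$. The $\kappa$-th coordinate of $U_\kappa$ is $d\gamma_\kappa$. So $\|U_\kappa\|>\sigma_\kappa+\eta$ for all $\kappa$, which contradicts Lemma~\ref{la:lower}.

Therefore $\sum_\kappa(\sigma_\kappa+\eta)^2\ge d^2$, and the triangle inequality gives $(\sum_\kappa\sigma_\kappa^2)^{1/2}\ge d-\eta\sqrt r$. Since $r\le d$, we have $\delta_d\log r=O((\log d)^{3/2})$.
\end{proof}

\subsection{The exponent and the trade-off}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Set every exponent equal to $\sqrt d$, in Theorem~\ref{thm:dense} or in Theorem~\ref{thm:walsh} with $\ell=\lceil\log d\rceil$. Over every field this gives
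\begin{equation}\label{eq:upper}
\log\PT(I_{n^d})\le\sqrt d\,\mu(n)+O\big(d\log(d\log2n)\big).
\end{equation}
For $d=O(\log n/\log\log n)$, the right side is $(1+o(1))\sqrt d\log n$. In characteristic $2$ the error term improves to $O(\log d\cdot\log(d\log2n))$. The bound is then $O(\sqrt d\log n)$ for all $n$ and $d$.

For the lower bound, apply Lemma~\ref{la:lower} with $r=2^d$ and orthonormal $u_a$. Every $U_\kappa$ has length $\sqrt d$, so
\[
\log\PT(I_{n^d})\ge m\sqrt d\,\Big(1-\sqrt{d\,\delta_d/m}\Big).
\]
In the stated range, $d\,\delta_d/m=O(1/\sqrt{\log\log n})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trade}]
By Theorem~\ref{thm:main}(b), some term of any decomposition has rank at least $n^{(1-o(1))d/\sqrt r}$.

For the upper bound, merge the pairs into $r$ groups of equal size. Apply Theorem~\ref{thm:main}(a) with $(n^{d/r},r)$ in place of $(n,d)$ and with every exponent equal to $\sqrt r$. The logarithm of the total rank is at most
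\[
\sqrt r\,\mu(n^{d/r})+O\big(\log^2(d\log2n)\big).
\]
This is $(1+o(1))\,d\log n/\sqrt r$, because $(d/r)\log n\to\infty$ and $r\le d$.
\end{proof}

\section{Ordered branching programs and candidate hard matrices}\label{sec:cand}

This section needs only the case $d=2$ of \eqref{eq:upper}. Over every field,
\begin{equation}\label{eq:two}
\PT(I_R\boxtimes I_R)\le R^{\sqrt2}(\log2R)^{O(1)},
\end{equation}
where $\boxtimes$ is the Kronecker product. Merging pairs into groups only restricts the available transposes. We may therefore bound PT-rank after merging.

\subsection{Ordered branching programs}

Rossman and Zhu bounded $\PT(M)$ by $n^{0.81d+O(1)}$, in characteristic $\ne2$, when $\widetilde Q_M$ has an ordered branching program of polynomial size. In their range of $d$, the largest such exponent is in fact $\Theta(\sqrt d)$, over every field. The identity matrix gives the lower bound, and the next proposition gives the upper bound.

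\begin{prop}
If $\widetilde Q_M$ has an ordered branching program of width $w$, then
\[
\PT(M)\le2^{O(d)}(nw)^{O(\sqrt d)}.
\]
\end{prop}

\begin{proof}
Put $W=nw$. By storing $j_a$ in the state of the program, we can write
\[
M_{i,j}=A_1(i_1,j_1)\cdots A_d(i_d,j_d),
\]
where the factors are matrices of size at most $W$, the first a row and the last a column. Let $R(e)\le n^e$ be the largest PT-rank of such a product of length $e$. It is nondecreasing in $e$, so we may assume that $d$ is a power of two.

A product of length $2e$ is a sum of $W$ matrices $M'\boxtimes M''$, with $M'$ and $M''$ products of length $e$. Each of $M',M''$ is a sum of at most $2^e$ matrices that have a partial transpose of rank at most $R(e)$. Take one summand from each. After a partial transpose, their Kronecker product is obtained from $I_{R(e)}\boxtimes I_{R(e)}$ by linear maps on the four merged modes. By \eqref{eq:two},
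\[
\log R(2e)\le\sqrt2\,\log R(e)+O(e+\log W).
\]
Since $R(1)\le n$, this gives $\log R(d)=O(d+\sqrt d\log W)$.
\end{proof}

\subsection{The Cauchy candidates}

Let $n$ be prime, let $d$ be even, and let $T$ be a $d\times d$ Cauchy matrix over $\F_n$. Let $\omega\in\C$ be a primitive $n$-th root of unity. Rossman and Zhu proposed the matrix $(W_T)_{i,j}=\omega^{iTj^{\mathsf T}}$ as a candidate for nearly maximal PT-rank.

\begin{prop}
$\PT(W_T)\le n^{(2+\sqrt2)d/4+O(1)}\,d^{O(1)}$. In particular, since $(2+\sqrt2)/4<0.854$, these matrices do not have PT-rank $n^{d-o(\log d)}$.
\end{prop}

\begin{proof}
Write $i=(a,b)$ and $j=(a',b')$, with all four parts in $\F_n^{d/2}$, and treat the parts as four modes. After Fourier transforms in $a'$ and $b'$, the tensor is the indicator of $(a',b')=(a,b)T$. All four blocks of $T$ are invertible. So linear changes of coordinates in the four modes turn this condition into
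\[
a'=a+b,\qquad b'=a+bC,
\]
with $C$ in rational canonical form.

Split the coordinates into two consecutive halves. At most one companion block is cut, so $C=(C_1\oplus C_2)+L$ with $\rank(L)\le2$. Let $T_1,T_2$ be the indicator tensors defined by $C_1,C_2$ in place of $C$. Their modes have dimension at most $R=n^{\lceil d/4\rceil}$. Split the tensor according to the value of $bL$. This gives at most $n^2$ terms, each obtained from $T_1\otimes T_2$ by restricting $b$ and translating $b'$.

Any tensor with four modes of dimension at most $R$ is obtained, by linear maps on the modes, from three wires of dimension $R$ that join one chosen mode to the others. Choose $a$ for $T_1$ and $b$ for $T_2$. We get six wires:
\[
aa',\quad bb',\quad ab,\quad ab,\quad ab',\quad ba'.
\]
Decompose the first two by \eqref{eq:two}. The relevant cuts are $ab\,|\,a'b'$ and $a'b\,|\,ab'$, and exactly two of the other four wires cross each of them. Hence
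\[
\PT(W_T)\le n^2R^{2+\sqrt2}(\log2R)^{O(1)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DKSS}
Z.~Dvir, S.~Kopparty, S.~Saraf, and M.~Sudan.
Extensions to the method of multiplicities, with applications to Kakeya sets and mergers.
\emph{SIAM J. Comput.}, 42(6):2305--2328, 2013.

\bibitem{HR}
G.~H. Hardy and S.~Ramanujan.
Asymptotic formulae in combinatory analysis.
\emph{Proc. London Math. Soc. (2)}, 17:75--115, 1918.

\bibitem{Hru}
P.~Hrube\v{s}.
A subquadratic upper bound on sum-of-squares composition formulas.
In \emph{39th Computational Complexity Conference}, 2024.

\bibitem{HWY}
P.~Hrube\v{s}, A.~Wigderson, and A.~Yehudayoff.
Non-commutative circuits and the sum-of-squares problem.
\emph{J. Amer. Math. Soc.}, 24(3):871--898, 2011.

\bibitem{Kac}
V.~Kac.
\emph{Vertex Algebras for Beginners}.
American Mathematical Society, second edition, 1998.

\bibitem{Mac}
I.~G. Macdonald.
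\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem{OAI}
OpenAI.
Euclidean geometry in the asymptotic spectrum of tensors.
Preprint, github.com/openai/math, November 2026.

\bibitem{PS}
R.~Pink and S.~Schieder.
Compactification of a Drinfeld period domain over a finite field.
\emph{J. Algebraic Geom.}, 23(2):201--243, 2014.

\bibitem{Raz}
R.~Raz.
Exponential lower bounds for non-commutative circuits.
arXiv:2612.06725, 2026.

\bibitem{RZ}
B.~Rossman and D.~Zhu.
Multiquadratic sum-of-squares lower bounds imply $\mathsf{VNC}^1\ne\mathsf{VNP}$.
arXiv preprint, December 2025.

\end{thebibliography}

\end{document}
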